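# Counting fullerenes by point group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kat recently gave an exact formula for the number of fullerenes with $2m$ vertices, and proved that $O(m^2)$ of them are achiral with a nontrivial rotation. We refine the first result to an exact formula for each of the 28 point groups, as a finite sum of explicit Euler products. We replace the second by an asymptotic formula: these fullerenes number $\asymp m^2$, and cumulatively have groups $C_{2v}$, $C_{2h}$ and $S_4$ in the ratio $60:10:1$. We also complete the list of main terms for the point groups whose counts grow like a positive power of $m$.

## 1. Introduction

A fullerene is a 3-connected cubic planar graph whose faces are pentagons and hexagons. Its automorphism group is one of 28 point groups [FMRR]. Let $N_G(m)$ be the number of isomorphism classes with $2m$ vertices and full point group $G$, mirror images being identified.

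### Previous results

Building on Thurston [Th], Engel and Smillie [ES2] counted oriented fullerenes exactly. They also showed that the strata with prescribed rotations have quasimodular generating series.

Kat [K] obtained an exact formula for $\sum_G N_G(m)$, and asymptotic formulas for $G=C_1,C_s,C_i$. For the number $E_m$ of achiral fullerenes with a nontrivial rotation, he proved $E_m=O(m^2)$. His method marks one symmetry at a time, so it does not count noncyclic groups such as $C_{2v}$ and $C_{2h}$.

Graver [G] parametrized the fullerenes with at least ten symmetries.

### New results

Let $\mathrm{sub}(K,G)$ be the number of subgroups of $G$ of point group type $K$, and put
$$Y_K(m)=\sum_G \mathrm{sub}(K,G)\,\frac{|K|}{|G|}\,N_G(m).\tag{1}$$
Here $K$ and $G$ run over the 28 groups. The system is unitriangular, so formulas for the $Y_K$ give formulas for the $N_G$. Let $K^+$ be the rotation subgroup of $K$, and let $h=|K^+|$.

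**Theorem 1.** For each of the 28 groups $K$ and every $m\ge1$,
$$Y_K(m)=\frac{[K:K^+]}{2}\sum_{\tau}\omega(\tau)\sum_Z \mathfrak m(\tau,Z;m/h).\tag{2}$$
The finite index sets, the rational weights $\omega(\tau)$ and the Euler products $\mathfrak m$ are given explicitly in Section 2.

Let $\sigma_k$ be the divisor sum, $H$ the Hurwitz class number, and $\psi_d=\left(\frac{-d}{\cdot}\right)$. Put
$$f_d(n)=\sum_{a\mid n}\psi_d(n/a)\,a,\qquad g_d(n)=\sum_{a\mid n}\psi_d(a)\,a.$$
Define $\tilde f,\tilde g$ like $f_3,g_3$, with the last factor $a$ replaced by $a^2$. All arithmetic functions vanish at nonintegers.

**Theorem 2.** For the following groups, $N_G(m)=M_G(m)+O(m^\beta)$. Here $\varepsilon>0$ is arbitrary.

| $G$ | $M_G(m)$ | $\beta$ |
|---|---|---|
| $C_{2v}$ | $\frac5{48}[\sigma_2(m)-\sigma_2(\frac m2)+4\sigma_2(\frac m4)-32\sigma_2(\frac m8)]$ | $3/2$ |
| $C_{2h}$ | $\frac5{72}[2\sigma_2(\frac m2)-\sigma_2(\frac m4)-8\sigma_2(\frac m8)]$ | $3/2$ |
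| $C_{3v}$ | $\frac16[f_4(m)+f_4(\frac m3)]-\frac1{12}[g_4(m)+4g_4(\frac m3)]+\frac18[(f_3-g_3)(m)+4(f_3-g_3)(\frac m4)]$ | $\frac12+\varepsilon$ |
| $D_{2h},D_{2d}$ | $\frac16(4f_8-g_8)(\frac m2)$ | $\frac12+\varepsilon$ |
| $D_{3d}$ | $4\eta(\frac m3)+5\eta(m)-\eta(9m)$, with $\eta(n)=\frac12H(2n)$ | $\varepsilon$ |
| $D_{3h}$ | the same, with $\eta(n)=H(2n)-\frac{(-1)^n}4H(8n)$ | $\varepsilon$ |
| $D_2$ | $\frac1{324}[3\sigma_3(\frac m2)-8\sigma_3(\frac m4)]$ | $2$ |
| $D_3$ | $\frac1{288}[(\tilde f+\tilde g)(m)+4(\tilde f-\tilde g)(\frac m2)]$ | $1+\varepsilon$ |
| $T$ | $\frac1{12}[\sigma_1(\frac m2)-2\sigma_1(\frac m4)-3\sigma_1(\frac m6)+6\sigma_1(\frac m{12})]$ | $\varepsilon$ |
| $C_2$ | $\frac{11}{933120}[\sigma_5(m)+20\sigma_5(\frac m2)]$ | $4$ |
| $C_3$ | $\frac1{2592}[\sigma_3(m)-21\sigma_3(\frac m3)]$ | $2$ |
| $D_k$, $k=5,6$ | $\frac16\sigma_1(\frac mk)$ | $\varepsilon$ |
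| $S_4$ | $\frac1{144}[3\sigma_2(\frac m2)-10\sigma_2(\frac m4)]$ | $3/2$ |
| $C_{3h}$ | $\frac1{24}[(f_3+g_3)(m)+2(f_3-g_3)(\frac m2)-4(f_3+g_3)(\frac m4)]$ | $\frac12+\varepsilon$ |
| $S_6$ | $\frac1{12}(f_3-g_3)(\frac m2)$ | $\frac12+\varepsilon$ |

Apart from $C_1,C_s,C_i$, the unlisted groups have $N_G(m)=O(m^\varepsilon)$.

To our knowledge the first six rows are new. The next three evaluate series whose modularity is known from [ES2]. The last six can also be deduced from the single-symmetry masses of [K] and its companion papers.

**Corollary 3.** We have
$$E_m=\tfrac5{48}\sigma_2(m)+\tfrac1{18}\sigma_2(\tfrac m2)+\tfrac5{18}\sigma_2(\tfrac m4)-\tfrac{35}9\sigma_2(\tfrac m8)+O(m^{3/2}).$$
Hence $E_m\asymp m^2$ and $\sum_{m\le x}E_m\sim\frac{497}{13824}\zeta(3)x^3$. The cumulative proportions of $C_{2v},C_{2h},S_4$ among these fullerenes tend to $60/71$, $10/71$ and $1/71$.

**Corollary 4.** Let $G\neq T$ be a group in the table. For all sufficiently large $m$, a fullerene with $2m$ vertices and point group $G$ exists exactly under the following condition.

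| $G$ | condition |
|---|---|
| $C_2,C_3,C_{2v},C_{3v}$ | none |
| $D_2,C_{2h},S_4,D_{2h},D_{2d}$ | $m$ even |
| $D_3,C_{3h},D_{3h}$ | $m\not\equiv2\pmod3$ |
| $S_6,D_{3d}$ | $m\equiv0,4\pmod6$ |
| $D_k$, $k=5,6$ | $k$ divides $m$ |

Along these $m$ we have $N_G(m)\sim M_G(m)$.

The proof passes to the quotient by $K^+$, as in [ES2]. It treats real structures and collisions by extending the isotropic "states" and the Möbius sieve of [K]. The new step is that, on the quotient, the sieve factors over collision clusters. One table of twenty numbers then serves all 28 groups. We do not print the collected expansion of (2) for every group; Section 7 works out one case.

## 2. The formula

### Lattices

Put $\zeta=e^{\pi i/3}$, $\mathcal E=\mathbb Z[\zeta]$ and $\theta=\sqrt{-3}$. An *Eisenstein lattice* $S$ is a free $\mathcal E$-module with a nondegenerate Hermitian form whose norm $q$ is integer valued. Polarizing $q$ makes $S$ an even $\mathbb Z$-lattice, with dual $S^*$ and discriminant form $A_S=S^*/S$. Maps between these objects are $\mathcal E$-linear unless stated otherwise. A *real structure* is an antilinear isometric involution.

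For an ordinary integral lattice $F$, we put $q(x)=x\cdot x$ and give $A_F$ its bilinear form. We write $F(a)$ for rescaling, $\mathsf U$ for the hyperbolic plane, and $\mathrm N=x^2+xy+y^2$.

A *root* has $q=-1$. The irreducible negative definite Eisenstein root lattices are $R_2,\dots,R_5$, of ranks $1,\dots,4$ and types $\mathsf A_2,\mathsf D_4,\mathsf E_6,\mathsf E_8$. Put $R_1=0$. We use the following facts from [A].

* The reflection groups $W_k$ have orders $3,24,648,155520$.
* The isometry groups $U_k=W_k\langle\zeta\rangle$ have orders $6,72,1296,155520$.
* The discriminant modules are $\mathbb F_3,\mathbb F_4,\mathbb F_3,0$.

We show in Lemma 6 that $R_k$ has one class of real structures for odd $k$. For even $k$ it has two, distinguished by their *sign* on $\mathbb F_3$.

### Groups

| $K^+$ | axis list | $r_K$ | achiral, no swap | achiral, swap |
|---|---|---|---|---|
| $C_1$ | empty | 10 | $C_s,C_i$ | |
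| $C_2$ | 3,3 | 6 | $C_{2v}$ | $C_{2h},S_4$ |
| $C_3$ | 4,4 | 4 | $C_{3v}$ | $C_{3h},S_6$ |
| $D_2$ | 3,3,3 | 4 | $D_{2h}$ | $D_{2d}$ |
| $D_3$ | 4,3,3 | 3 | $D_{3h}$ | $D_{3d}$ |
| $D_k$, $k=5,6$ | 5,3,3 | 2 | $D_{kh}$ | $D_{kd}$ |
| $T$ | 4,4,3 | 2 | $T_d$ | $T_h$ |
| $I$ | 5,4,3 | 1 | $I_h$ | |

Call $C_i,S_4,S_6$ *even*. Call the other achiral groups, which contain reflections, *odd*.

### Diagrams

The labels $(j,k)$ and their weights are as follows.

| $(j,k)$ | (1,2) | (1,3) | (1,4) | (1,5) | (3,3) | (3,4) | (3,5) | (4,4) | (4,5) | (5,5) |
|---|---|---|---|---|---|---|---|---|---|---|
| $c$ | $-\frac16$ | $\frac1{24}$ | $-\frac7{324}$ | $\frac{1729}{155520}$ | $\frac13$ | $-\frac16$ | $\frac7{72}$ | $\frac12$ | $-\frac16$ | 1 |
| $\rho$ | $-\frac12$ | $\frac12$ | $-\frac16$ | $\frac{23}{48}$ | 1 | $-\frac12$ | $\frac32$ | $\frac12$ | $-1$ | 1 |

For chiral $K$, a *block* is a copy of $R_k$ labelled $(j,k)$, with weight $c(j,k)$. For achiral $K$ there are two kinds of block.

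* A *real block* is a labelled $R_k$ with a real structure. Its weight is $\rho(j,k)$. The two signs count as different types.
* A *pair* consists of two equally labelled copies of $R_k$, exchanged by the real structure. Its weight is $c(j,k)/2$.

A *diagram* $\tau$ for $K$ is a multiset of blocks satisfying the following conditions, in which pairs count twice.

1. The labels $j>1$ form the axis list of $K$.
2. $\sum k\le12$.
3. For achiral $K$, a pair with $j>1$ occurs exactly when $K$ is in the swap column.

If the type $b$, of weight $\omega_b$, occurs $n_b$ times, put
$$\omega(\tau)=\prod_b\frac{\omega_b^{n_b}}{n_b!}.$$
Let $P$ be the orthogonal sum of the blocks, with real structure $\chi$ in the achiral case. Put $r=10-\operatorname{rank}P$.

Call $\tau$ *exceptional* if $\sum k=12$ and the $k$ are all even or all equal to 3. In that case $Z$ runs over the simple $\mathcal E$-submodules of $A_P$ that project nontrivially to every summand; in the achiral case they must be $\chi$-stable. For other diagrams, $Z=0$.

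Let $\bar P$ be the overlattice defined by $Z$, and put $A=A_{\bar P}=Z^\perp/Z$. Let $\Delta\subset A$ be the image of the elements of $Z^\perp$ supported on the summands with $j=k$. Write
$$|A|=4^t3^e,\qquad r=2l+e.$$

### Masses

Let $L$ be a lattice with a map $\phi:A_L\to A$, and let $L_\phi\subset L^*$ be the preimage of $\Delta$. With $\operatorname{vol}(L\otimes\mathbb Z_p)=1$, put
$$\delta_p(L,\phi)=\lim_{i\to\infty}p^i\operatorname{vol}\{x\in L_\phi\otimes\mathbb Z_p:q(x)\equiv n\bmod p^i\}.$$
Products over primes are taken in increasing order.

*Chiral $K$.* Take an Eisenstein lattice $S$ of signature $(1,r-1)$ with an anti-isometry $\phi:A_S\to A$. Such a pair exists and is locally unique (Section 5). For $r\ge2$, put
$$\mathfrak m(\tau,Z;n)=2|A|^{\frac{r-1}2}n^{r-1}\prod_{i=1}^{r-1}(i-1)!\Big(\frac{\sqrt3}{2\pi}\Big)^{i}\ \prod_p\frac{\delta_p(S,\phi)}{\alpha_p},\tag{3}$$
where
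$$\alpha_2=\prod_{i=1}^{r-t}(1-(-2)^{-i}),\qquad \alpha_3=\prod_{i=1}^{l}(1-9^{-i}),\qquad \alpha_p=\prod_{i=1}^r(1-\psi_3(p)^ip^{-i})\quad(p\ge5).$$

*Achiral $K$.* Let $A^+=A^\chi$, which is the discriminant form of $\bar P^\chi$. Let $A^-$ be the $(-1)$-eigenspace in the 3-part of $A$, viewed as a quadratic space over $\mathbb F_3$. Put
$$s=\frac{|O((\mathsf U/3\mathsf U)^l\oplus A^-)|}{|GL_l(\mathbb F_3)|\;3^{\,l(l-1)/2+l\dim A^-}}.$$

Let $F$ run over representatives of the genera of signature $(1,r-1)$ with $A_F$ anti-isometric to $A^+$. There is at most one odd genus and one even genus ([N, §1.16]; [CS1, Ch. 15]). Let $\phi:A_F\to A^+$ run over the anti-isometries that glue $F$ and $\bar P^\chi$ to a unimodular lattice with the parity of $K$. For $r\ge2$, put
$$\mathfrak m(\tau,Z;n)=\min(2,r-1)\,s\,|A^+|^{\frac r2}n^{\frac r2-1}\prod_{i=1}^{r-1}\frac{\Gamma(i/2)}{\pi^{i/2}}\ \sum_{F,\phi}\prod_p\frac{\delta_p(F,\phi)}{\alpha_p(F)}.\tag{4}$$
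For a Gram matrix $B$ of $F$, the density
$$\alpha_p(F)=\tfrac12\lim_i p^{-ir(r-1)/2}\#\{X\bmod p^i:X^{\mathsf T}BX\equiv B\}$$
is evaluated in closed form in [CS2].

For $r=1$, count the pairs $(\phi,v)$ with $v\in L_\phi$ and $q(v)=n$, where $L$ is the unique lattice $S$ or $F$. Then $\mathfrak m$ is this number times $1/6$ in the chiral case, and times $s/2$ in the achiral case.

The factors at $p\ge5$ produce twisted divisor sums. For odd $r$ in (4), they produce Hurwitz or Cohen numbers instead.

## 3. Real structures and the weights

A subscript $p$ on a lattice denotes its $p$-adic completion.

**Lemma 5.** Eisenstein lattices $S$ with $2\theta S^*\subset S$ and a real structure $\chi$ correspond to pairs $(F,J)$. Here $F=S^\chi$ is integral with $6F^*\subset F$, and $J$ is a totally isotropic subspace of $\bar F=F_3/3F_3^*$. Moreover,
$$A_S^\chi=A_F,\qquad A_S^-\cong J^\perp/J.$$
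An equivariant isometry of discriminant forms is the same as a pair of isometries on these two parts.

*Proof.* The Hermitian form takes values in $\theta^{-1}\mathcal E$, whose real elements are integers. So $F$ is integral. For $p\ne3$, unramified descent gives $S_p=F_p\otimes\mathcal E$, and likewise for duals, discriminant forms and their isometries.

At 3, splitting into eigenlattices gives
$$S_3=F_3\oplus\theta^{-1}\tilde J,\qquad S_3^*=F_3^*\oplus\theta^{-1}3\tilde J^*$$
for a lattice $\tilde J$. Stability under $\theta$ says $3F_3\subset\tilde J\subset F_3$. Integrality says $\tilde J\cdot\tilde J\subset3\mathbb Z_3$. The condition $\theta S_3^*\subset S_3$ says $3F_3^*\subset\tilde J$. Take $J=\tilde J/3F_3^*$; then $3\tilde J^*/\tilde J=J^\perp/J$. Each step is reversible. ∎

A *flat* is the lattice generated by all roots in a negative definite complex subspace. Let $\mu$ be the Möbius function of the poset of flats, and $\mu_\chi$ that of the $\chi$-stable flats. Let $U_k^\chi$ be the centralizer of $\chi$ in $U_k$.

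**Lemma 6.** The real structures on $R_k$ are as stated in Section 2, with $|U_k^\chi|=2,2,12,48$ for $k=2,3,4,5$. Put $z_1,z_3,z_4,z_5=1,2,6,48$. Then
$$c(j,k)=\frac{|W_j|}{|U_k|}\sum_R\mu(R,R_k),\qquad \rho(j,k)=\frac{z_j}{|U_k^\chi|}\sum_R\mu_\chi(R,R_k).$$
The sums run over the flats, respectively the stable flats, $R\cong R_j$ in $R_k$.

*Proof.* A real structure exists because $R_k$ has a chain of roots as a basis, in which the Gram matrix can be conjugated by rescaling with units. For even $k$, the structures $\chi$ and $-\chi$ have opposite signs and the same stable flats. So assume that the sign is negative.

By Lemma 5, $F(-1)$ has determinant $1,2,1,1$ respectively. It is therefore $\langle1\rangle$, $\langle1,2\rangle$, $\langle1\rangle^3$ or $\langle1\rangle^4$. The subspace $J$ has dimension $0,1,1,2$. There are $1,2,4,8$ choices for $J$, permuted transitively by sign changes. This proves the first assertion.

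The numbers of proper nonzero flats are listed below. The first three rows are standard [OT, Appendix C]. In the stable rows, $a+b$ means that the two components are preserved in $a$ flats and exchanged in $b$.

| | $R_2$ | $R_2^2$ | $R_3$ | $R_2R_3$ | $R_4$ | Möbius value from 0 |
|---|---|---|---|---|---|---|
| $R_3$ | 4 | | | | | 3 |
| $R_4$ | 12 | 12 | 9 | | | −28 |
| $R_5$ | 40 | 240 | 90 | 360 | 40 | 1729 |
| $R_3$, stable | 2 | | | | | 1 |
| $R_4$, stable | 4 | 3+1 | 3 | | | −2 |
| $R_5$, stable | 8 | 16+4 | 12 | 24 | 8 | 23 |

We verify the stable rows. A stable root line has a generator with $\chi\alpha=\pm\alpha$. It therefore comes from a vector of norm 1 in $F(-1)$, or from a vector of norm 3 reducing into $J$. This gives $1+1$, $3+1$ and $4+4$ lines.

Each stable $R_3$ is spanned by its two stable lines. So these flats correspond to nonorthogonal pairs of stable lines, of which there are 3 in $R_4$ and 12 in $R_5$. The other 3 and 16 pairs are orthogonal.

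The unstable lines form 4 and 16 conjugate pairs. Each stable $R_3$ contains one such pair, and the remaining 1 and 4 pairs are orthogonal. In $R_5$, the complement of an $R_2$ is an $R_4$, and the complement of an $R_3$ is an $R_3$. This gives the entries 8 and 24.

An exchanged $R_2^2$ has Möbius value $-1$. Hence the last two Möbius values are
$$-(1-4+3-1+3)=-2,\qquad -(1-8+16-4+12-24-16)=23.$$

An $R_3\subset R_5$ lies in four flats $R_4$ and four flats $R_2R_3$, indexed by the root lines of its complement. If it is stable, then two of each kind are stable. So $\mu(R_3,R_5)=7$ and $\mu_\chi(R_3,R_5)=3$. The remaining intervals have length at most one. Substitution gives the table of weights. ∎

## 4. Periods of the quotient

A *cone sphere* is an oriented flat sphere with cone angles $(6-\kappa_i)\pi/3$, where $1\le\kappa_i\le5$, together with a parallel field of six equally spaced directions. The integers $\kappa_i$ are the *curvatures*. They sum to 12, and every such partition occurs.

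Let
$$V=\Big\{(p_j)\in\mathbb C^{12}:\sum\zeta^jp_j=0\Big\}\Big/\text{constants},$$
and let $\Lambda$ be the image of the vectors with entries in $\mathcal E$. We use the following known results.

**(P1)** The area form makes $\Lambda$ an Eisenstein lattice of signature $(1,9)$ with $\Lambda^*=\Lambda$, and there is only one such lattice [A]. Cone spheres with the area of $2n$ unit triangles correspond to $U(\Lambda)$-orbits of vectors $v\in V$ with $q(v)=n$. The vector lists the developed positions of the cone points, the $i$th repeated in a run of length $\kappa_i$. See [Th], [ES1], and [K] for these coordinates.

**(P2)** The roots orthogonal to $v$ generate $R(v)=\bigoplus R_{\kappa_i}$. Its $i$th summand consists of the integral vectors supported on the $i$th run. Let $W$ be its reflection group. The linear and antilinear isometries of $\Lambda$ fixing $v$, modulo $W$, form the full automorphism group of the cone sphere. Antilinear maps reverse orientation, and the summands are permuted as the cone points are. See [Th], [ES2, §2], and the lemma on specialization through collisions in [K].

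**(P3)** If a real structure $\chi$ fixes $v$, the induced involution of the sphere has a fixed point exactly when $\Lambda^\chi$ is odd. For $R(v)=0$, this is the identification of the split and antipodal classes in [K]. The general case follows from the same specialization lemma, since vectors with $R(v)=0$ are dense in $V^\chi$.

**Lemma 7.** Let $v$ be positive and $R=R(v)$.

(a) The holonomy is conjugate by a translation into $\mathcal E\rtimes\langle\zeta\rangle$ if and only if $v\in\Lambda+\mathbb RR$.

(b) The lattice $R$ is primitive unless the $\kappa_i$ are all even or all equal to 3. In those cases, its saturation is defined by a simple submodule of $A_R$ projecting nontrivially to every summand.

*Proof.* The space $\mathbb RR$ consists of the vectors for which $\sum\zeta^jp_j$ vanishes on every run. Let $x_i$ be the value of $v$ on the $i$th run. Since $1-\zeta$ is a unit, $v\in\Lambda+\mathbb RR$ means that, after a translation, $(1-\zeta^{\kappa_i})x_i\in\mathcal E$ for all $i$. This says that the rotation by $\zeta^{\kappa_i}$ about $x_i$ preserves $\mathcal E$, which proves (a).

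An element of $\Lambda\cap\mathbb RR$ has all entries congruent to some $x$ modulo $\mathcal E$. The possible $x$ are those with $(1-\zeta^{\kappa_i})x\in\mathcal E$ for all $i$. Its $i$th component lies in $R_{\kappa_i}$ exactly when $x\in\mathcal E$. Up to units, $1-\zeta^k$ equals $1,\theta,2,\theta,1$ for $k=1,\dots,5$. This proves (b). ∎

The *mass* of a class of objects is the sum of $1/|\mathrm{Aut}|$ over its isomorphism classes.

Let $\mathcal X_K(n)$ consist of the following data, up to $U(\Lambda)$.

* A flat $R\cong\bigoplus R_j$, where $j$ runs over the axis list of $K$.
* A vector $v\in\Lambda+\mathbb RR$ with $v\perp R$ and $q(v)=n$.
* For achiral $K$, a real structure $\chi$ fixing $v$ and preserving $R$. It exchanges two summands of $R$ exactly when $K$ is in the swap column, and $\Lambda^\chi$ has the parity of $K$.

There are finitely many classes, because $6v\in\Lambda$. Define a weight $z$ as follows. In the chiral case, $z=\prod|W_j|$. In the achiral case, $z$ is the product of $z_j$ for each stable summand and $|W_j|$ for each exchanged pair.

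**Proposition 8.** The $z$-weighted mass of the objects of $\mathcal X_K(m/h)$ with $R(v)=R$ is $2Y_K(m)/[K:K^+]$.

*Proof.* Let $K$ act on the equilateral triangulation $\mathcal T$ dual to a fullerene, and put $X=\mathcal T/K^+$. A pole of order 5 is a vertex of degree five. A pole of order 2, 3 or 6 is a flat point. Hence the branch points of $X$ have the curvatures in the axis list, and all its other cone points have curvature 1. Its holonomy satisfies Lemma 7(a).

Conversely, suppose that $X$ has these curvatures and this holonomy condition. Its $K^+$-cover with the prescribed branch orders has twelve cone points of curvature 1. The triangular tiling pulls back under the developing map. The twelve points are vertices, because centres of order six in $\mathcal E\rtimes\langle\zeta\rangle$ lie in $\mathcal E$. This also makes the tiling unique. Its dual is a fullerene [ES2, §1.2].

The cover is the universal orbifold cover, so every automorphism of $X$ lifts. Thus achiral extensions of $K^+$ correspond to orientation-reversing involutions $\sigma$ of $X$. By the table of groups, the extension is determined by whether $\sigma$ exchanges two branch points and whether it has a fixed point.

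Orbit–stabilizer now shows that the mass of the oriented $X$, equipped with $\sigma$ in the achiral case, is
$$h\sum_{\text{oriented }\mathcal T}\frac{\mathrm{sub}(K,\operatorname{Aut}\mathcal T)}{|\operatorname{Aut}^+\mathcal T|}=2h\sum_{\mathcal T}\frac{\mathrm{sub}(K,\operatorname{Aut}\mathcal T)}{|\operatorname{Aut}\mathcal T|}=\frac{2Y_K(m)}{[K:K^+]}.$$

By (P2), passing from $X$ to $v$ multiplies the order of the automorphism group by $|W|$. This settles the chiral case.

In the achiral case, the lifts of $\sigma$ form a $W$-coset, and their squares lie in $W$. It remains to show that exactly $|W|/z$ of them are involutions. This can be tested on $R$, where $W$ acts faithfully. On an exchanged pair there are $|W_j|$ involutions among the $|W_j|^2$ lifts. On a stable summand, scalars permute the antilinear $W_j$-cosets transitively and preserve involutions. So the proportion of involutions in each coset is $\sum_{[\chi]}1/|U_j^\chi|=1/z_j$. Finally, (P3) gives the parity condition. ∎

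## 5. Proof of Theorem 1

### The sieve

In Proposition 8, substitute
$$\mathbf 1_{R(v)=R}=\sum_{R\subset P\subset R(v)}\mu(R,P).$$
In the achiral case, use stable flats and $\mu_\chi$.

Every flat $P$ equals $R(v')$ for a generic positive $v'\perp P$. It is therefore described by (P2) and Lemma 7(b). A summand of $P$ contains at most one summand of $R$, since no $R_k$ has a flat with two summands of rank at least two. Label a summand $R_k$ by $(j,k)$ if it contains the summand $R_j$ of $R$, and by $(1,k)$ if it contains none. This gives a diagram $\tau$, and the saturation $\bar P$ gives one of the submodules $Z$.

Put $S=P^\perp$. Then $\Lambda$ is obtained by gluing $S$ and $\bar P$ along an anti-isometry $\phi:A_S\to A$.

Conversely, fix $\tau$, $Z$ and $(S,\phi)$. Gluing produces a lattice isometric to $\Lambda$, by (P1). Scalars on the summands of $P$ permute the possible $Z$ transitively, if $\chi$ is ignored. Thus $\bar P$ is isometric to the saturation of an actual flat. It follows that a pair $(S,\phi)$ exists, and that $P$ is a flat in every such gluing.

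We next translate the condition $v\in\Lambda+\mathbb RR$. For $v\perp P$, it says that $v\in S^*$ and that $\phi(v)$ has a representative in $\bar P^*\cap\mathbb RR$. If $j<k$, the group $(R_k^*\cap\mathbb RR_j)/R_j$ embeds in both $A_{R_j}$ and $A_{R_k}$. These have coprime orders, so the group is zero. The condition is therefore $v\in S_\phi$.

Both $z$ and the Möbius function are multiplicative over blocks. The automorphism group of the labelled $P$ is a product of wreath products. A chiral block has $|U_k|$ automorphisms, a real block has $|U_k^\chi|$, and a pair has $2|U_k|$. The stable flats of a pair correspond to the flats of one of its copies. Lemma 6 therefore gives
$$\frac1{|\operatorname{Aut}P|}\sum_R z\,\mu(R,P)=\omega(\tau).$$

This proves (2), with $\mathfrak m$ replaced by the mass of triples $(S,\phi,v)$ with $v\in S_\phi$ and $q(v)=n$. In the achiral case, $S$ carries a real structure fixing $v$, the map $\phi$ is equivariant, and the parity condition holds.

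### Removing the real structure

By Lemma 5, an achiral object consists of $(F,\phi,v)$ as in Section 2, together with a subspace $J$ and an anti-isometry $J^\perp/J\to A^-$. We show that the last two data can be chosen in $s$ ways.

Taking $J=0$ gives an even lattice of signature $(2,2r-2)$. Its discriminant form is $A(-1)$, with $A^-(-1)$ replaced by $\bar F$. Milgram's formula, applied to this lattice and to $\bar P$, shows that $\bar F$ and $A^-(-1)$ have the same normalized Gauss sum. This sum determines the Witt class over $\mathbb F_3$. Hence
$$\bar F\cong(\mathsf U/3\mathsf U)^l\oplus A^-(-1).$$
By Witt's theorem, $O(\bar F)$ is transitive on the choices. The stabilizer is $GL_l(\mathbb F_3)$ extended by a unipotent group of order $3^{l(l-1)/2+l\dim A^-}$. This gives $s$.

### Evaluating the masses

Rank one is immediate. For $r\ge2$ we apply the Siegel–Braun mass formula in its Tamagawa form [W]. We spell out the normalization.

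Let $\mathbf G$ be the isometry group of the rational space, and let $\mathbf K$ be the finite adelic stabilizer of $(S,\phi)$, respectively of $F$. Let $\Omega$ be the indicator function of the completion of $S_\phi$, respectively the sum over $\phi$ of those of $F_\phi$. It is $\mathbf K$-invariant.

If $n$ is not represented rationally, then both the mass and some local density vanish. Otherwise fix $v$ with $q(v)=n$. By Witt's theorem, the genus contributes
$$\operatorname{vol}\big(\mathbf G_v(\mathbb Q)\backslash\mathbf G_v(\mathbb A_f)\big)\cdot\frac{\int_{q=n}\Omega}{\operatorname{vol}\mathbf K}.$$
Use the fibre measures of $q$ and of the Gram map $X\mapsto X^*BX$. They induce Tamagawa measure on the definite group $\mathbf G_v$.

In the orthogonal case, halve the group measure at every place. Then $\mathbf G_v(\mathbb Q)\backslash\mathbf G_v(\mathbb A)$ has volume 1 for $r\ge3$, and $1/2$ for $r=2$. Also,
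$$\operatorname{vol}\mathbf G_v(\mathbb R)=\tfrac12|\det F|^{-r/2}n^{1-r/2}\prod_{i<r}\frac{\pi^{i/2}}{\Gamma(i/2)}.$$
This gives (4).

In the unitary case, normalize the measure on Gram matrices by the lattice of matrices with integer diagonal and other entries in $\theta^{-1}\mathcal E$. The adelic volume is 2. Since $|A|=3^r(\det B)^2$,
$$\operatorname{vol}\mathbf G_v(\mathbb R)=|A|^{(1-r)/2}n^{1-r}\prod_{i<r}\frac{(2\pi/\sqrt3)^i}{(i-1)!}.$$

By [J], $S_2\cong\mathrm N^{r-t}\oplus(2\mathrm N)^t$. Likewise, $S_3$ is a sum of $l$ hyperbolic Hermitian planes and $e$ lines $\pm\mathrm N$. Isometries of $A_S$ lift locally, so $(S,\phi)$ is locally unique.

Finally, $\operatorname{vol}\mathbf K_p$ is the volume of the group of base changes acting trivially on $A_S$, divided by the volume of its orbit of Gram matrices. At 2 and 3 these quotients are
$$\frac{4^{-rt}\prod_{i\le r-t}(1-4^{-i})}{4^{-rt}\prod_{i\le r-t}(1+(-2)^{-i})}=\alpha_2,\qquad \frac{3^{-re}\prod_{i\le2l}(1-3^{-i})}{3^{-re}\prod_{i\le l}(1-3^{1-2i})}=\alpha_3.$$
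The products in the denominators are the proportions of invertible Hermitian matrices over $\mathbb F_4$ and of invertible alternating matrices over $\mathbb F_3$. For $p\ge5$, the volume is the usual unimodular density $\alpha_p$. This gives (3) and proves Theorem 1. ∎

## 6. Main terms

### Error terms

Call a diagram *principal* if $j=k$ in every block. Then $r=r_K$, $Z=0$ and $\Delta=A$. Define $M_K$ to be the contribution of the principal diagrams to (2). This is the count of Proposition 8 without the condition $R(v)=R$, so
$$0\le N_K\le Y_K\le M_K.\tag{5}$$

Standard density bounds show that (3) is $O(n^{r-1})$ for $r\ge3$, and that (4) is $O(n^{r/2-1})$ for $r\ge5$. In smaller ranks the same bounds hold with an extra factor $n^\varepsilon$, except that a real mass of rank one is $O(1)$. For the real case, see the lemma on low-rank Lorentzian masses in [K].

Nonprincipal diagrams have $r\le r_K-1$. A group $G$ properly containing $K$ either has $r_G\le r_K-1$, or is an achiral extension of the chiral group $K$. By (1) and (5), this gives every error term in Theorem 2, and the bound for the unlisted groups. It remains to compute $M_K$.

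### Local densities

For an integral form $Q$, let $\gamma_i(a)$ be the mean of $\exp(2\pi\sqrt{-1}\,aQ/p^i)$. Then
$$\delta_p(Q,\nu)=\sum_{i\ge0}\ \sum_{a\in(\mathbb Z/p^i)^\times}\gamma_i(a)\exp(-2\pi\sqrt{-1}\,a\nu/p^i).$$
These means multiply over orthogonal sums, and multiplying $Q$ by $p$ shifts $i$ by one. For $i\ge1$ we need the following values.

* The form $xy$ gives $p^{-i}$.
* At 2, $\mathrm N$ gives $(-2)^{-i}$. The form $x^2$ gives 0 for $i=1$, and $(1+\sqrt{-1}^{\,a})(\frac2a)^i2^{-i/2}$ otherwise.
* At 3, $\mathrm N\cong x^2+3y^2$ gives $\psi_3(a)\theta3^{-i}$, and $x^2+y^2$ gives $(-3)^{-i}$.

Suppose $Q$ has $2w$ variables and discriminant character $\psi$. Two patterns occur.

**Pattern $[u_1,u_2,\dots]$.** Here $\gamma_i=u_i\psi(p)^ip^{-wi}$, where $u_0=1$ and the last listed entry repeats. Then
$$\delta_p=\sum_{p^i\mid\nu}\psi(p)^ip^{(1-w)i}\big(u_i-\psi(p)p^{-w}u_{i+1}\big).\tag{6}$$
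Every $p\ge5$ has pattern $[1]$.

**Pattern $\{u\}$.** Here the conductor of $\psi$ is a power of $p$. For $\nu=p^a\nu'$ with $p\nmid\nu'$,
$$\delta_p=1+u\,\psi(\nu')p^{(1-w)a}.\tag{7}$$

Each mass is a constant times $\nu^{w-1}\prod_p\delta_p$. It is thus determined by its patterns at 2 and 3 and by one nonzero value.

### Chiral groups

Let $\lambda$ be the exponent of $A$. Take $Q=\lambda q$ on $S^*$, and $\nu=\lambda m/h$. If $t>0$, then $Q\cong\mathrm N^t\oplus(2\mathrm N)^{r-t}$ at 2. If $e>0$, then $Q\cong(\frac{2\lambda}3\mathrm N)^e\oplus(3xy)^{2l}$ at 3. The superscripts denote orthogonal sums.

By (3), the value of $M_K$ at $\nu=1$ is
$$\frac{\omega\, b_r\,|A|^{(r+1)/2}}{2\lambda^r}\cdot\frac{\delta_2(Q,1)\delta_3(Q,1)}{\alpha_2\alpha_3}\prod_{0<i<r}(1-(-2)^{-i})\prod_{0<2i<r}(1-9^{-i}).$$
The values of $\zeta(i)$ and $L(i,\psi_3)$ give $b_2,b_3,b_4,b_6=\frac13,\frac1{24},\frac1{648},\frac1{466560}$.

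| $K$ | $\omega$ | $(t,e)$ | $\nu$ | at 2 | at 3 | value at $\nu=1$ |
|---|---|---|---|---|---|---|
| $C_2$ | 1/18 | (2,0) | $m$ | [16] | [1] | 11/933120 |
| $C_3$ | 1/8 | (0,2) | $m$ | [1] | [−27] | 1/2592 |
| $D_2$ | 1/162 | (3,0) | $m/2$ | [−2] | [1] | 1/108 |
| $D_3$ | 1/36 | (2,1) | $m$ | [−2] | {1} | 1/144 |
| $T$ | 1/24 | (1,2) | $m/2$ | [−2] | [−3] | 1/12 |
| $D_k$, $k=5,6$ | 1/18 | (2,0) | $m/k$ | [1] | [1] | 1/6 |

Equations (6) and (7) now give the chiral rows of Theorem 2.

### Achiral groups of even rank

Let $\mathfrak m_L(m)$ be the mass of pairs consisting of a lattice in the genus of $L$ and a vector of norm $m$. A principal diagram contributes $\omega\cdot\#\{\phi\}\cdot s\cdot\mathfrak m_{F^*(h)}(m)$. Writing $\mathfrak m_i=\mathfrak m_{L_i}$ for the lattices in the next table, we obtain
$$\begin{aligned}
M_{C_{2v}}&=\tfrac12\cdot2\cdot80\,\mathfrak m_1(m),\qquad M_{C_{2h}}=\tfrac16\cdot6\cdot80\,\mathfrak m_2(m),\qquad M_{S_4}=\tfrac16\cdot6\cdot80\,\mathfrak m_3(m),\\
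M_{C_{3v}}&=\tfrac18\cdot1\cdot80\,\mathfrak m_4(m/3)+\tfrac14\cdot2\cdot8\,\mathfrak m_5(m)+\tfrac18\cdot8\cdot2\,\mathfrak m_6(m),\\
M_{C_{3h}}&=\tfrac14\cdot2\cdot8\,\mathfrak m_7(m),\qquad M_{S_6}=\tfrac14\cdot2\cdot8\,\mathfrak m_8(m),\\
M_{D_{2h}}&=M_{D_{2d}}=\tfrac16\cdot6\cdot8\,\mathfrak m_9(m/2).
\end{aligned}$$

The lattices are identified by their discriminant forms. A real $R_3$ contributes the discriminant form of $\langle2\rangle$ to $A_F$, and an $R_3$ pair contributes that of $\mathsf U(2)$. A real $R_4$ contributes that of $\langle-3\rangle$ or nothing, according to its sign. An $R_4$ pair contributes that of $\langle3\rangle$. The three terms for $C_{3v}$ come from the sign choices $--$, $+-$ and $++$.

No genus is missing. Milgram's formula excludes even $F$ for $C_{2v}$ and $C_{3v}$. For the extensions of $D_2$ and $D_3$, the unimodular 2-adic constituent of $F$ has rank one, so $F$ is odd. For even $F$ in the swap cases every gluing is even, because all nonzero classes of $A_{\mathsf D_4}$ have the same norm.

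For the even lattices $L_2,L_3,L_8$, the patterns below refer to $Q=q/2$ and $\nu=m/2$.

| $i$ | $L_i$ | at 2 | at 3 | $m$ | $v^\perp(-1)$ | $\mathfrak m_i(m)$ |
|---|---|---|---|---|---|---|
| 1 | $\langle1,-1\rangle\oplus\langle-2\rangle^4$ | [0,0,−32] | [1] | 1 | $\langle1\rangle\oplus\langle2\rangle^4$ | 1/768 |
| 2 | $\mathsf U\oplus\langle-2\rangle^4$ | [0,−4] | [1] | 2 | $\mathsf D_4\oplus\langle2\rangle$, $\langle2\rangle^5$ | 1/576 |
| 3 | $\mathsf U(2)\oplus\mathsf D_4(-1)$ | [−4] | [1] | 2 | $\langle2\rangle^5$ | 1/3840 |
| 4 | $\langle1,-1,-1,-1\rangle$ | {−1/2} | [1] | 1 | $\langle1\rangle^3$ | 1/48 |
| 5 | $\langle3,-3,-3,-1\rangle$ | [0,4] | {−1} | 3 | $\langle1,3,3\rangle$ | 1/16 |
| 6 | $\langle3,-3,-1,-1\rangle$ | {−1/2} | [3] | 1 | $\mathsf A_2\oplus\langle3\rangle$ | 1/24 |
| 7 | $\langle1,-3,-3,-3\rangle$ | [0,−4] | {1} | 1 | $\langle3\rangle^3$ | 1/48 |
| 8 | $\mathsf U(3)\oplus\mathsf A_2(-1)$ | [1] | {−1} | 6 | $\mathsf A_2\oplus\langle6\rangle$ | 1/24 |
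| 9 | $\langle1,-1,-1,-2\rangle$ | {−1/4} | [1] | 1 | $\langle1,1,2\rangle$ | 1/16 |

The last column sums the number of gluings divided by $|O(v^\perp)|$. The possible complements are read from the tables of definite lattices of small determinant [CS1, Ch. 15], after passing to a rescaled dual where necessary.

In the odd lattices, $v$ spans an orthogonal summand. In $L_8$ it splits off at 3, and the gluing at 2 is unique. In $L_2$ and $L_3$ there are two possibilities.

* The vector $v$ splits off, with complement $\mathsf D_4\oplus\langle2\rangle$. This gives $L_2$.
* The complement is $\langle2\rangle^5$, and the glue vector is half the sum of $v$ and either one or five basis vectors. The first choice gives $L_2$, and the second gives $L_3$.

Thus $\mathfrak m_2(2)=1/2304+5/3840=1/576$ and $\mathfrak m_3(2)=1/3840$.

Equations (6) and (7) give the corresponding rows of Theorem 2. For example, for $L_1$ the brackets in (6) are $1,0,4,-28,-28,\dots$. Their successive differences are $1,-1,4,-32$, and the constant is $80/768=5/48$.

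### The groups $D_{3d}$ and $D_{3h}$

Let $X=\mathsf U$ for $D_{3d}$, and $X=\langle1,-1\rangle$ for $D_{3h}$. The two signs of the real $R_4$ give
$$M_K(m)=4\,\mathfrak m_{X\oplus\langle-2\rangle}(m/3)+2\,\mathfrak m_{X(3)\oplus\langle-2\rangle}(m).$$
The coefficients $\omega\cdot\#\{\phi\}\cdot s$ are $\frac1{12}\cdot6\cdot8$ and $\frac1{12}\cdot12\cdot2$ for $D_{3d}$. They are $\frac14\cdot2\cdot8$ and $\frac14\cdot4\cdot2$ for $D_{3h}$.

Let $d_p(n)$ be the density of $4xy-z^2$ at $n$. The class number formula says that $H(n)$ is a constant times $\sqrt n\prod_p d_p(n)$. Separating the solutions in which $p$ divides both $x$ and $y$ gives
$$2d_2(4n)-d_2(n)=3,\qquad 3d_3(9n)-d_3(n)=\tfrac83.\tag{8}$$

The density of $\mathsf U\oplus\langle-2\rangle$ at $m$ is $d_p(2m)$ for every $p$. The Gauss means of $2xy$ and $x^2-y^2$ differ only for $p^i=2$. So for $\langle1,-1,-2\rangle$ only the factor at 2 changes, to $d_2(2m)-(-1)^m$.

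By (8), $\mathfrak m_{X\oplus\langle-2\rangle}$ is proportional to the function $\eta$ of Theorem 2. For $X=\mathsf U$, its value at 2 is $2/8$, from two gluings to $\langle2,2\rangle$. For $X=\langle1,-1\rangle$, its value at 1 is $1/4$, from the complement $\langle1,2\rangle$. In both cases it therefore equals $\eta$.

Replacing $X$ by $X(3)$ changes only the 3-adic lattice, and the density there becomes $3d_3(2m)-2$. By (8), the new mass is a multiple of $5\eta(m)-\eta(9m)$, with a multiplier independent of $X$. For $X=\langle1,-1\rangle$ and $m=1$, the complement is $\langle3,6\rangle$ and the mass is $1/4$. So the multiplier is $1/2$. This completes the proof of Theorem 2. ∎

### Proofs of the corollaries

If the condition in Corollary 4 fails, then the argument $\nu$ is nonintegral or a local factor vanishes. So $M_G=0$, and $N_G=0$ by (5).

If the condition holds, (6) and (7) show that the factors at 2 and 3 are bounded below by positive constants. For $C_{3v}$ it suffices to use $L_6$. For the ternary forms, use $d_2(4n)\ge3/2$. Use also that $3d_3(2m)-2$ equals $1+\psi_3(m)$ when $3\nmid m$, and is at least $2/3$ otherwise.

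The product of the other factors is $\gg m^{-\varepsilon}$. In the ternary case this is Siegel's ineffective lower bound for class numbers. The main term therefore dominates the error, which proves Corollary 4.

For Corollary 3, add the rows $C_{2v},C_{2h},S_4$. The other groups counted by $E_m$ contribute $O(m^{1+\varepsilon})$. The 2-adic density of $L_1$ is at least $2/3$, so $E_m\gg m^2$. Finally, $\sum_{m\le x}\sigma_2(m/j)\sim\zeta(3)x^3/(3j^3)$. The three cumulative counts are thus asymptotic to $\zeta(3)x^3/13824$ times $420$, $70$ and $7$. ∎

## 7. An exact expansion

We expand (2) for $K=D_{3d}$. There are three families of nonprincipal diagrams. Put
$$d(m)=\#\{(x,y)\in\mathbb Z_{>0}^2:2xy=m,\ 3\mid x+y\}.$$

1. **Real (4,5) and pair (3,3).** Here $\omega=-1/6$, $F=\mathsf U(2)$, $\#\{\phi\}=6$ and $s=2$. There are $2\sigma_0(m/6)$ vectors, and $|O(F)|=4$. The contribution is $-\sigma_0(m/6)$.

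2. **Real (4,4), real (1,2) and pair (3,3).** Here $\omega=-1/24$ for each choice of signs. Two negative signs give $F=\mathsf U(2)$ and contribute $-\frac12\sigma_0(m/6)$. Two positive signs give $F=\mathsf U(6)$ and contribute $-\frac12d(m)$. Opposite signs would require an even binary lattice of determinant $-3$, which does not exist.

3. **Real (4,4) and pair (3,4).** Here $\omega=-1/24$, and each sign admits two choices of $Z$. The lattice $F$ is $\langle1\rangle$ or $\langle3\rangle$. The mass is 2 when $F$ represents $m/6$, and zero otherwise.

Therefore, for every $m\ge1$,
$$\begin{aligned}N_{D_{3d}}(m)+N_{D_{6h}}(m)+N_{I_h}(m)={}&2H(\tfrac{2m}3)+\tfrac52H(2m)-\tfrac12H(18m)-\tfrac32\sigma_0(\tfrac m6)\\&-\tfrac12d(m)-\tfrac16\mathbf 1\{\tfrac m6\text{ or }\tfrac m{18}\text{ is the square of an integer}\}.\end{aligned}$$
For $m=4,6,10,12,16,18,22,30$ this gives $0,0,1,0,1,1,3,3$, in agreement with the known small isomers [FM].
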